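\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathsf m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[Logarithmic equations with indefinite potentials]{Ground states and positive solutions of logarithmic Schr\"odinger equations with indefinite quadratic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the logarithmic Schr\"odinger equation with the potential $\langle Ax,x\rangle+V$, where $A$ is any real symmetric matrix and $V$ is periodic on $\ker A$. We prove that a ground state exists if and only if $A\geq-\frac14I$, and that the ground states are exactly the products of an explicit Gaussian with the ground states of the periodic problem on $\ker A$. This extends a theorem of Li, Mederski and Zeng from $A\geq0$ to the optimal range. If $A$ has a negative eigenvalue, the Nehari level is zero. We replace minimization by a sharp mass inequality for all solutions, obtained along an anisotropic heat flow. For $A\geq0$ we show that every positive solution has the product form. For $A=\lambda I$ with $\lambda\geq-\frac14$, we prove in every dimension, without symmetry assumptions, that all positive solutions are Gaussian if and only if $\lambda\notin(-\frac3{16},0)$.
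\end{abstract}

\maketitle

\section{Introduction}

A logarithmic interaction localizes a wave profile without help from a trap. It can even hold the profile together against a potential that pulls it apart. In that situation the energy decreases without bound under translations, so stationary profiles cannot be found or compared by minimization. We determine how much repulsion the interaction can withstand, and which profile then has the least energy.

More precisely, let $N\geq1$ and let $A$ be a real symmetric $N\times N$ matrix of rank $d$. We choose orthonormal coordinates $x=(y,z)\in\R^d\times\R^{N-d}$ in which
\[
\langle Ax,x\rangle=W(y):=\sum_{i=1}^d\lambda_iy_i^2,\qquad\lambda_i\in\R\setminus\{0\},
\]
and we let $V\in\mathcal C(\R^{N-d},\R)$ be $\mathbb Z^{N-d}$-periodic, with $V\equiv0$ if $d=N$. We study
\begin{equation}\label{problem}
-\Delta u+(W(y)+V(z))u=u\log u^2\qquad\text{in }\R^N.
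\end{equation}
A \emph{solution} is a real function $u\in H^1(\R^N)$ satisfying \eqref{problem} in the sense of distributions. By Lemma~\ref{identities} below, every solution has finite energy
\[
\cI(u)=\frac12\int_{\R^N}\left(|\nabla u|^2+(W+V+1)u^2-u^2\log u^2\right)dx,
\]
and $\cI(u)=\frac12\|u\|_2^2$. As in \cite{LMZ}, a \emph{ground state} is a nontrivial solution whose energy is least among all nontrivial solutions.

The logarithmic equation goes back to Bia\l ynicki-Birula and Mycielski \cite{BM}. Squassina and Szulkin \cite{SS} found a ground state for periodic potentials, and Ardila, Cely and Squassina \cite{ACS} treated the isotropic harmonic trap. The closest work to ours is that of Li, Mederski and Zeng \cite{LMZ}. For $A\geq0$ they prove that \eqref{problem} has a positive ground state and that ground states have constant sign. For constant $V$ they also identify the ground states as Gaussians.

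Repulsive potentials were considered by C.~Zhang and X.~Zhang \cite{ZZ1} in the semiclassical regime. For $A=\lambda I$ with $-\frac14<\lambda<0$, Carles and Su \cite{CS} exhibited two Gaussian solutions and observed that the narrower one has smaller mass. They showed that there is no Gaussian solution for $\lambda<-\frac14$, and that for $\lambda<0$ the infimum of the energy on the Nehari set is zero. Thus there is no ground state in the sense of Nehari minimization. We shall see that the narrow Gaussian nevertheless has the least energy among all solutions.

Uniqueness of positive solutions up to translations is known when $A=0$ and $V$ is constant \cite{DMS,Troy,ZZ2}. Uniqueness is also known for $A=\lambda I$ with $\lambda>0$ \cite{ZZ2}. These proofs rely on radial symmetry. Recently, Ji, Shuai and Yang \cite{JSY} and Jeon and Seo \cite{JS} settled the case of convex domains, without a potential, by arguments related to the method of Bakry and \'Emery \cite{BE}.

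To state the results, for $\lambda_i\geq-\frac14$ let
\[
\alpha_i=\frac{1-\sqrt{1+4\lambda_i}}2,\qquad\beta_i=\frac{1+\sqrt{1+4\lambda_i}}2
\]
be the roots of $b^2-b=\lambda_i$. For $b>0$ put
\[
G_b(t)=e^{b(1-t^2)/2},\qquad\m(b)=\int_\R G_b^2\,dt=e^b\sqrt{\pi/b}.
\]
The function $G_b$ solves $-G''+(b^2-b)t^2G=G\log G^2$. Set
\[
U(y)=\prod_{i=1}^dG_{\beta_i}(y_i),\qquad M=\prod_{i=1}^d\m(\beta_i).
\]
Let $m_V$ be the infimum of $\|v\|_2^2$ over the nontrivial solutions of the reduced problem
\begin{equation}\label{reduced}
-\Delta v+V(z)v=v\log v^2\qquad\text{in }\R^{N-d}.
\end{equation}
In dimension zero the nontrivial solutions are understood to be $\pm1$, and $m_V=1$. Our main result covers every symmetric matrix.

\begin{theorem}\label{main}
Let $N\geq1$ and $0\leq d\leq N$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\lambda_i<-\frac14$ for some $i$, then \eqref{problem} has no nontrivial solution.
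\item If $\lambda_i\geq-\frac14$ for all $i$, then \eqref{problem} has a positive ground state. The ground states are exactly the functions
\[
u(y,z)=\pm U(y)v(z),
\]
where $v$ is a positive ground state of \eqref{reduced}. Their energy is $\frac12Mm_V$.
\end{enumerate}
\end{theorem}

Part (i) follows from a virial identity. The difficulty in (ii) is to bound from below the mass of an arbitrary solution, which may change sign and need have no symmetry. We prove the following estimate.

\begin{theorem}[Sharp mass inequality]\label{mass}
Let $\lambda_i\geq-\frac14$ for all $i$, let $\Lambda=\{i:-\frac14<\lambda_i<0\}$, and let $u$ be a nontrivial solution of \eqref{problem}. For $i\in\Lambda$ define $\theta_i$ by
\begin{equation}\label{theta}
\frac{\|y_iu\|_2^2}{\|u\|_2^2}=\frac{1-\theta_i}{2\beta_i}+\frac{\theta_i}{2\alpha_i}.
\end{equation}
Then $0\leq\theta_i\leq1$ and
\begin{equation}\label{mass inequality}
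\|u\|_2^2\geq Mm_V\prod_{i\in\Lambda}\left(\frac{\m(\alpha_i)}{\m(\beta_i)}\right)^{\theta_i}.
\end{equation}
\end{theorem}

Each quotient in \eqref{mass inequality} exceeds $1$. Indeed, its logarithm is $\operatorname{artanh}\delta_i-\delta_i$, where $\delta_i=\beta_i-\alpha_i\in(0,1)$. Equality holds in \eqref{mass inequality} for the ground states, and it persists when any of the factors $G_{\beta_i}$, $i\in\Lambda$, are replaced by $G_{\alpha_i}$.

To prove Theorem~\ref{mass}, we smooth $u^2$ in the repulsive variables, with a separate variance for each variable. We test the stress identity of the equation against a monotone vector field built from the smoothed density. This gives one weighted bound for the Fisher informations, and the weights determine the curve of variances along which we integrate. Estimating entropy by Fisher information along the heat flow is due to Stam \cite{Stam}. Ledoux, Nourdin and Peccati \cite{LNP} combined it with a Stein identity, a role played here by the stress identity. Gaussian-weighted test fields are also familiar from the study of self-shrinkers \cite{Huisken,CM}.

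Our remaining results concern all positive solutions. For $A\geq0$, the first one extends the classification of \cite[Theorem~1.5]{LMZ} from ground states to all positive solutions.

\begin{theorem}\label{splitting}
Suppose that $\lambda_i>0$ or $\lambda_i=-\frac14$ for each $i$. Then the positive solutions of \eqref{problem} are exactly the products $U(y)v(z)$, where $v$ is a positive solution of \eqref{reduced}. If $V$ is constant, they are
\[
e^{V/2}U(y)\prod_{j=1}^{N-d}G_1(z_j-\eta_j),\qquad\eta\in\R^{N-d}.
\]
\end{theorem}

For $V\equiv0$, we call a \emph{Gausson} any of the solutions
\[
\exp\left(\tfrac12\tr B-\tfrac12\langle B(x-x_0),x-x_0\rangle\right),
\]
where $B=B^{\mathsf T}>0$, $B^2-B=A$ and $x_0\in\ker A$. In the repulsive range a second threshold appears.

\begin{theorem}\label{threshold}
Let $V\equiv0$ and $A\geq-\frac14I$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $A$ has an eigenvalue in $(-\frac3{16},0)$, then \eqref{problem} has a positive solution that is not a Gausson.
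\item If $A$ has no eigenvalue in $(-\frac3{16},0)$ and at most one eigenvalue, of any multiplicity, in $(-\frac14,-\frac3{16}]$, then every positive solution is a Gausson.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $A=\lambda I$ with $\lambda\geq-\frac14$, and let $V\equiv0$. Then all positive solutions are Gaussons if and only if $\lambda\notin(-\frac3{16},0)$. For $-\frac14<\lambda\leq-\frac3{16}$ they are parametrized by the linear subspaces of $\R^N$, namely by the eigenspace of $B$ for the smaller root.
\item After a change of variables, the solution in Theorem~\ref{threshold}(i) is a renormalization group fixed point of the kind constructed by Felder \cite{Felder}; see Section~\ref{final}. We include a short proof for completeness. The new assertion is (ii).
\item Theorem~\ref{threshold} does not decide the case of two or more distinct eigenvalues in $(-\frac14,-\frac3{16}]$ and none in $(-\frac3{16},0)$. Theorems~\ref{main} and~\ref{mass} have no such restriction.
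\end{enumerate}
\end{remark}

Section~\ref{setting} collects integral identities and a splitting lemma. Theorems~\ref{main} and~\ref{mass} are proved in Section~\ref{ground}, and Theorems~\ref{splitting} and~\ref{threshold} in Section~\ref{positive}. Section~\ref{final} explains the link with the renormalization group and describes the remaining open case.

\section{Functional setting}\label{setting}

In this section we derive the identities satisfied by all solutions and show when a Gaussian factor splits off.

Integrals without a domain are taken over the whole space, and $|K|$ is the Hilbert--Schmidt norm of a matrix $K$. We fix a radially nonincreasing $\chi\in\mathcal C_0^\infty(B_2)$ with $\chi=1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$ for $R\geq1$. On
\[
D=\{f\in H^1(\R^N):|y|f\in L^2,\ f^2\log f^2\in L^1\}
\]
we consider the Nehari functional
\[
\cJ(f)=\int\left(|\nabla f|^2+(W+V)f^2-f^2\log f^2\right)dx.
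\]
It satisfies
\begin{equation}\label{scaling}
\cJ(tf)=t^2\left(\cJ(f)-\|f\|_2^2\log t^2\right),\qquad t>0.
\end{equation}
Since $|t\log t^2|\leq C_\varepsilon(1+|t|^{1+\varepsilon})$ for every $\varepsilon>0$, the usual bootstrap shows that solutions belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$. In particular they are of class $\mathcal C^1$.

\begin{lemma}\label{identities}
Let $u$ be a solution of \eqref{problem}. For every $\xi\in\mathcal C_0^\infty(\R^N,\R^N)$ whose $z$-components vanish,
\begin{equation}\label{stress}
2\int\langle D\xi\,\nabla u,\nabla u\rangle\,dx-\frac12\int u^2\Delta\dv\xi\,dx=\int u^2(\dv\xi+\xi\cdot\nabla W)\,dx.
\end{equation}
Moreover, $u\in D$, $\cJ(u)=0$, $\cI(u)=\frac12\|u\|_2^2$, and
\begin{equation}\label{virial}
2\|\partial_{y_i}u\|_2^2=\|u\|_2^2+2\lambda_i\|y_iu\|_2^2,\qquad1\leq i\leq d.
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{problem} by $Z=2\xi\cdot\nabla u+u\dv\xi$ and integrate. Integration by parts shows that $-\int Z\Delta u$ is the left-hand side of \eqref{stress}. Since $uZ=\dv(u^2\xi)$ and $V$ does not depend on $y$, we have $\int(W+V)uZ=-\int u^2\xi\cdot\nabla W$. Finally,
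\[
Zu\log u^2=\dv(\xi u^2\log u^2)-\xi\cdot\nabla u^2,
\]
whose integral is $\int u^2\dv\xi$. This proves \eqref{stress}.

Take $\xi=\chi_Ry_ie_i$. Its derivatives of orders one to three are bounded uniformly in $R$. Hence all terms other than $2\lambda_i\int\chi_Ry_i^2u^2$ converge as $R\to\infty$, by dominated convergence. Since $\lambda_i\neq0$, monotone convergence gives $y_iu\in L^2$ and \eqref{virial}.

Now test \eqref{problem} with $\chi_Ru$. The positive part of $u^2\log u^2$ is integrable by the Sobolev inequality. Monotone convergence therefore gives $u^2\log u^2\in L^1$ and $\cJ(u)=0$. The formula for $\cI(u)$ follows.
\end{proof}

For a nontrivial solution put $S_i=\|y_iu\|_2^2/\|u\|_2^2$. From \eqref{virial} and $2\int y_iu\,\partial_{y_i}u=-\|u\|_2^2$ we get
\begin{equation}\label{square}
\frac{\|\partial_{y_i}u+by_iu\|_2^2}{\|u\|_2^2}=\frac12-b+(\lambda_i+b^2)S_i,\qquad b\in\R.
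\end{equation}

We shall often use the following consequence of $\log(st)^2=\log s^2+\log t^2$. A product $G_{\beta_i}(y_i)\tilde u$, with $\tilde u$ independent of $y_i$, solves \eqref{problem} if and only if $\tilde u$ solves the corresponding equation in the other variables. A solution has this form exactly when $\partial_{y_i}u+\beta_iy_iu=0$. We then say that $y_i$ \emph{splits off}.

\begin{lemma}\label{moments}
Let $u$ be a nontrivial solution. Then $\lambda_i\geq-\frac14$ for all $i$. If $\lambda_i=-\frac14$, then $y_i$ splits off. If $-\frac14<\lambda_i<0$, then the number $\theta_i$ in \eqref{theta} lies in $[0,1]$, and $y_i$ splits off when $\theta_i=0$.
\end{lemma}

\begin{proof}
For $b=\frac12$, the right-hand side of \eqref{square} is $(\lambda_i+\frac14)S_i$. This gives the first two assertions. For $b\in\{\alpha_i,\beta_i\}$ it equals $(2b-1)(bS_i-\frac12)$. Since $0<\alpha_i<\frac12<\beta_i$ in the last case, we obtain $\frac1{2\beta_i}\leq S_i\leq\frac1{2\alpha_i}$. If $S_i=\frac1{2\beta_i}$, then \eqref{square} vanishes for $b=\beta_i$.
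\end{proof}

The next argument appears in \cite{JSY} for directions without a potential.

\begin{lemma}\label{mode}
Let $u$ be a positive solution.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\lambda_i>0$, then $y_i$ splits off.
\item If $\lambda_i<0$, then $u\nabla(\partial_{y_i}\log u+\beta_iy_i)\in L^2$.
\item If $V$ is constant, then $\partial_{z_j}\log u+z_j$ is constant for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ denote the coordinate in question and let $\lambda,\alpha,\beta$ be its parameters. In case (iii) these are $0,0,1$. Put $Q=W+V-\log u^2$, so that $\Delta u=Qu$. In the weak sense,
\[
(\Delta-Q)\partial_tu=2\lambda tu-2\partial_tu,\qquad(\Delta-Q)(tu)=2\partial_tu.
\]
Since $\alpha+\beta=1$ and $\alpha\beta=-\lambda$, the function $w=\partial_tu+\beta tu$ satisfies $(\Delta-Q)w=-2\alpha w$. Thus $p=w/u$ satisfies $\dv(u^2\nabla p)=-2\alpha u^2p$. Testing with $\chi_R^2p$ gives
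\[
\int u^2|\nabla(\chi_Rp)|^2dx=2\alpha\int\chi_R^2w^2dx+\int|\nabla\chi_R|^2w^2dx.
\]
The last integral is at most $C\int_{|x|\geq R}(|\nabla u|^2+u^2)$, so it tends to zero. In case (i) we have $\alpha<0$, which forces $w=0$. In case (ii) we have $w\in L^2$, and Fatou's lemma applies. In case (iii) we get $\nabla p=0$.
\end{proof}

\section{Ground state}\label{ground}

This section contains the proofs of Theorems~\ref{main} and~\ref{mass}. We first describe the semidefinite case. We then estimate the entropy of a solution in the repulsive variables, and combine the two results.

We use the following result of Li, Mederski and Zeng \cite[Theorem~1.1 and its proof]{LMZ}. \emph{If $N\geq2$ and all $\lambda_i$ are positive, then the infimum of $\|f\|_2^2$ over $\{f\in D\setminus\{0\}:\cJ(f)=0\}$ is attained by a positive solution, and every ground state is everywhere positive or everywhere negative.} Their normalization $V\geq0$ is removed by multiplying $u$ by a constant.

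\begin{lemma}\label{semidefinite}
Let $N\geq0$ and suppose that all $\lambda_i$ are positive. Then the conclusion of Theorem~\ref{main}{\rm(ii)} holds, and
\begin{equation}\label{LSI}
\cJ(f)\geq\|f\|_2^2\log\frac{Mm_V}{\|f\|_2^2}\qquad\text{for all }f\in D\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Let $N\geq2$. Ground states exist and have constant sign. By Lemma~\ref{mode}(i) they have the form $\pm Uv$, where $v$ is a positive solution of \eqref{reduced}. Conversely, every solution $v$ of \eqref{reduced} gives a solution $Uv$ of mass $M\|v\|_2^2$. Hence the least mass is $Mm_V$, and the ground states are as stated.

By the quoted result, $Mm_V$ is also the least mass on the Nehari set. Choose $t$ with $\log t^2=\cJ(f)/\|f\|_2^2$. Then $\cJ(tf)=0$ by \eqref{scaling}, so $t^2\|f\|_2^2\geq Mm_V$. This is \eqref{LSI}.

If $N=1$, add a variable $y_0$ with $\lambda_0=2$, and apply the two-dimensional result to the products $G_2(y_0)f$. Both $\cJ(f)$ and $\|f\|_2^2$ are multiplied by $\m(2)$, and the assertions follow.
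\end{proof}

In the next two lemmas, $u$ is a nontrivial solution and $\lambda_1,\ldots,\lambda_n\in(-\frac14,0)$ for some $n\geq1$. Write $x=(y',x'')$ with $y'=(y_1,\ldots,y_n)$, and put
\[
f=\frac u{\|u\|_2},\qquad\varrho(y')=\int f(y',x'')^2dx''.
\]
Then $\varrho$ is a probability density with second moments $S_i$. For $s\in(0,\infty)^n$ let $\Gamma_s$ be the centered Gaussian density with covariance $\Sigma=\operatorname{diag}(s_1,\ldots,s_n)$. Set
\[
\varrho_s=\Gamma_s*\varrho,\qquad J_i(s)=\int_{\R^n}\frac{(\partial_i\varrho_s)^2}{\varrho_s}\,d\eta.
\]

\begin{lemma}\label{Fisher}
For every $s\in(0,\infty)^n$,
\begin{equation}\label{Fisher bound}
\sum_{i=1}^n\omega_i(s_i)\bigl(J_i(s)-j_i(s_i)\bigr)\leq0,
\end{equation}
where
\[
\omega_i(\sigma)=\frac{(1+2\alpha_i\sigma)(1+2\beta_i\sigma)}\sigma,\qquad
j_i(\sigma)=\frac{2\beta_i(1-\theta_i)}{1+2\beta_i\sigma}+\frac{2\alpha_i\theta_i}{1+2\alpha_i\sigma}.
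\]
\end{lemma}

\begin{proof}
\emph{Step 1. The test field.} For $\eta\in\R^n$ define
\[
\psi_\eta(x)=f(x)\left(\frac{\Gamma_s(\eta-y')}{\varrho_s(\eta)}\right)^{1/2},
\]
so that $\|\psi_\eta\|_2=1$. Let $\bar y(\eta)$ and $C(\eta)>0$ be the mean and the covariance matrix of $y'$ under $\psi_\eta^2dx$. Two applications of Jensen's inequality give
\begin{equation}\label{Jensen}
\int\psi_\eta^2\log\frac1{\Gamma_s(\eta-y')}\,dx\leq\log\frac1{\varrho_s(\eta)}\leq\int f^2\log\frac1{\Gamma_s(\eta-y')}\,dx.
\end{equation}
The last term is at most $c(1+|\eta|^2)$. Hence $|\log\varrho_s|+|\bar y|^2+\tr C\leq c(1+|\eta|^2)$, with $c$ locally uniform in $s$.

The function $\Psi(\eta)=\log\varrho_s(\eta)+\frac12\langle\Sigma^{-1}\eta,\eta\rangle$ satisfies
\[
\nabla\Psi=\Sigma^{-1}\bar y,\qquad H:=D^2\Psi=\Sigma^{-1}C\Sigma^{-1}>0.
\]
We take $\xi(x)=\bigl((\Gamma_s*\nabla\Psi)(y'),0\bigr)$. This field and all its derivatives grow at most linearly in $y'$, and $D\xi\geq0$.

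Identity \eqref{stress} is homogeneous in $u$, so it holds for $f$. Apply it to $\chi_R\xi$ and let $R\to\infty$. The integral $\int\chi_R\langle D\xi\nabla f,\nabla f\rangle$ converges monotonically. The integral $\int(\xi\cdot\nabla f)(\nabla\chi_R\cdot\nabla f)$ tends to zero because $|\xi||\nabla\chi_R|$ is uniformly bounded. The other terms converge by dominated convergence, since $(1+|y'|^2)f^2\in L^1$. Thus \eqref{stress} holds for $f$ and $\xi$, with all terms finite.

\emph{Step 2. The left-hand side of \eqref{stress}.} Write $\nabla'=\nabla_{y'}$ and set
\[
T(\eta)=\int\Gamma_s(\eta-y')\,\nabla'f\otimes\nabla'f\,dx,\qquad F(\eta)=\int\nabla'\psi_\eta\otimes\nabla'\psi_\eta\,dx.
\]
We expand $F$, integrate the mixed terms by parts, and use $\nabla\Gamma_s\otimes\nabla\Gamma_s/\Gamma_s=D^2\Gamma_s+\Gamma_s\Sigma^{-1}$. The result is
\[
\varrho_sF=T-\tfrac14D^2\varrho_s+\tfrac14\varrho_s\Sigma^{-1}.
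\]
Since $\Delta\dv\xi=\sum_{i,j}(\partial_i\partial_j\Gamma_s)*H_{ij}$, Fubini's theorem shows that the left-hand side of \eqref{stress} equals
\begin{equation}\label{left}
\int\tr\left[H\left(2T-\tfrac12D^2\varrho_s\right)\right]d\eta=\int\varrho_s\tr\left[H\left(2F-\tfrac12\Sigma^{-1}\right)\right]d\eta.
\end{equation}
With $\zeta=\nabla'\psi_\eta+\frac12C^{-1}(y'-\bar y)\psi_\eta$, we have the uncertainty inequality
\[
F-\tfrac14C^{-1}=\int\zeta\otimes\zeta\,dx\geq0.
\]
Using $|K|^2\geq\tr K^2$ for $K=C^{1/2}\Sigma^{-1}C^{-1/2}$, we deduce that
\[
\tr(HF)\geq\tfrac14\tr(\Sigma^{-1}C\Sigma^{-1}C^{-1})=\tfrac14|K|^2\geq\tfrac14\sum_is_i^{-2}.
\]
Moreover, $\int\partial_i^2\varrho_s=0$ gives
\begin{equation}\label{mean H}
\int\varrho_sH_{ii}\,d\eta=\frac1{s_i}-J_i.
\end{equation}
Therefore \eqref{left} is at least $\sum_iJ_i/(2s_i)$.

\emph{Step 3. The right-hand side of \eqref{stress}.} By \eqref{mean H} and $C_{ii}=s_i^2H_{ii}$,
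\begin{align*}
\int f^2\dv\xi\,dx&=\sum_i\left(\frac1{s_i}-J_i\right),\\
\int f^2y_i\xi_i\,dx&=\frac1{s_i}\int\varrho_s\bar y_i^2\,d\eta=\frac1{s_i}\left(S_i-\int\varrho_sC_{ii}\,d\eta\right)=\frac{S_i-s_i+s_i^2J_i}{s_i}.
\end{align*}
Together with Step 2, this yields
\[
\sum_i\frac{1+2s_i-4\lambda_is_i^2}{s_i}\,J_i\leq\sum_i\frac{2(1+2\lambda_iS_i)-4\lambda_is_i}{s_i}.
\]
Recall that $\alpha_i+\beta_i=1$ and $\alpha_i\beta_i=-\lambda_i$. In particular, \eqref{theta} gives
\begin{equation}\label{kappa}
1+2\lambda_iS_i=(1-\theta_i)\beta_i+\theta_i\alpha_i.
\end{equation}
Hence the coefficient of $J_i$ on the left is $\omega_i(s_i)$, and the $i$-th term on the right is $\omega_i(s_i)j_i(s_i)$.
\end{proof}

Let $h(\varrho)=-\int\varrho\log\varrho$ denote the entropy.

\begin{lemma}\label{entropy}
We have
\[
h(\varrho)\geq\frac12\sum_{i=1}^n\left(1+(1-\theta_i)\log\frac\pi{\beta_i}+\theta_i\log\frac\pi{\alpha_i}\right).
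\]
\end{lemma}

\begin{proof}
Define
\[
\ell(s)=\frac n2\log(2\pi e)+\frac12\sum_i\left[(1-\theta_i)\log\left(s_i+\frac1{2\beta_i}\right)+\theta_i\log\left(s_i+\frac1{2\alpha_i}\right)\right].
\]
The claim is $h(\varrho)\geq\ell(0)$. We have $\partial_{s_i}\ell=\frac12j_i(s_i)$. The heat equation $\partial_{s_i}\varrho_s=\frac12\partial_i^2\varrho_s$ gives de Bruijn's identity $\partial_{s_i}h(\varrho_s)=\frac12J_i(s)$. Differentiation under the integral is justified by the bound on $\log\varrho_s$ following \eqref{Jensen}.

For $t>0$ define $s_i(t)$ by
\[
\int_0^{s_i(t)}\frac{d\sigma}{\omega_i(\sigma)}=t.
\]
The integral converges at zero and diverges at infinity. Thus each $s_i$ increases from $0$ to $\infty$ as $t$ does, and $s_i'=\omega_i(s_i)$. By \eqref{Fisher bound}, the function
\[
t\longmapsto h(\varrho_{s(t)})-\ell(s(t))
\]
is nonincreasing.

Concavity of the entropy gives $h(\varrho_s)\geq h(\Gamma_s)=\frac12\sum_i\log(2\pi es_i)$. Also $h(\Gamma_{s(t)})-\ell(s(t))\to0$ as $t\to\infty$. Hence $h(\varrho_{s(t)})\geq\ell(s(t))$ for all $t>0$.

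As $t\to0$, we have $\varrho_{s(t)}\to\varrho$ in $L^1$ and the second moments converge. Lower semicontinuity of the relative entropy with respect to a fixed Gaussian then gives $h(\varrho)\geq\limsup_{t\to0}h(\varrho_{s(t)})\geq\ell(0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{mass}}]
By Lemma~\ref{moments}, we have $\theta_i\in[0,1]$ and the variables with $\lambda_i=-\frac14$ split off. We may therefore assume that $\Lambda=\{1,\ldots,n\}$ and that $\lambda_i>0$ for $i>n$. If $n=0$, Lemma~\ref{semidefinite} applies directly. Let $n\geq1$ and put $M''=\prod_{i>n}\m(\beta_i)$.

Since $\cJ(u)=0$, \eqref{scaling} gives $\log\|u\|_2^2=\cJ(f)$. Apply \eqref{LSI} in the variables $x''$ to $f(y',\cdot)$, for almost every $y'$ with $\varrho(y')>0$, and integrate in $y'$. Using \eqref{virial}, we obtain
\begin{align*}
\log\|u\|_2^2&\geq\sum_{i=1}^n\left(\|\partial_{y_i}f\|_2^2+\lambda_iS_i\right)+\int\varrho\log\frac{M''m_V}\varrho\,dy'\\
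&=\sum_{i=1}^n\left(\frac12+2\lambda_iS_i\right)+h(\varrho)+\log(M''m_V).
\end{align*}
By Lemma~\ref{entropy}, \eqref{kappa} and $\log\m(b)=b+\frac12\log(\pi/b)$, the last expression is at least
\[
\sum_{i=1}^n\bigl[(1-\theta_i)\log\m(\beta_i)+\theta_i\log\m(\alpha_i)\bigr]+\log(M''m_V).
\]
This is \eqref{mass inequality}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Part (i) is contained in Lemma~\ref{moments}. For (ii), Lemma~\ref{semidefinite} applied to \eqref{reduced} provides a positive ground state $v$ of that problem. For any such $v$, the functions $\pm Uv$ solve \eqref{problem} and have mass $Mm_V$. Since $\m(\alpha_i)>\m(\beta_i)$ for $i\in\Lambda$, Theorem~\ref{mass} shows that no nontrivial solution has smaller mass. Thus $\pm Uv$ are ground states.

If $u$ is any ground state, then \eqref{mass inequality} forces $\theta_i=0$ for all $i\in\Lambda$. By Lemma~\ref{moments}, every variable with $\lambda_i<0$ splits off. The remaining factor is a least-mass solution of a semidefinite problem, and Lemma~\ref{semidefinite} gives the asserted form of $u$.
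\end{proof}

\section{Classification of positive solutions}\label{positive}

We first settle the case without eigenvalues in $(-\frac14,0)$. We then study the isotropic repulsive equation through the Legendre transform and prove Theorem~\ref{threshold}.

\begin{proof}[\textbf{Proof of Theorem~\ref{splitting}}]
All the variables $y_i$ split off, by Lemmas~\ref{moments} and~\ref{mode}(i). If $V$ is constant, Lemma~\ref{mode}(iii) shows that $v$ is a multiple of $\prod_jG_1(z_j-\eta_j)$ for some $\eta$. The equation determines the multiple to be $e^{V/2}$.
\end{proof}

We now consider positive solutions of
\begin{equation}\label{isotropic}
-\Delta u+\lambda|y|^2u=u\log u^2\quad\text{in }\R^n,\qquad-\tfrac14<\lambda<0.
\end{equation}
They are smooth. Let $0<\alpha<\beta<1$ be the roots of $b^2-b=\lambda$, and put $\delta=\beta-\alpha=1-2\alpha$. Note that $\lambda\leq-\frac3{16}$ is equivalent to $\alpha\geq\frac14$.

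With $u=e^g\prod_iG_\beta(y_i)$, equation \eqref{isotropic} becomes
\begin{equation}\label{g}
\Delta g+|\nabla g|^2-2\beta y\cdot\nabla g+2g=0.
\end{equation}
Set $p=\nabla g$, $P=D^2g$ and
\[
L=u^{-2}\dv(u^2\nabla\,\cdot\,)=\Delta+2(p-\beta y)\cdot\nabla.
\]
Differentiating \eqref{g} once and twice gives
\begin{equation}\label{pP}
Lp=-2\alpha p,\qquad LP=2\delta P-2P^2.
\end{equation}

\begin{lemma}\label{convex}
Let $u$ be a positive solution of \eqref{isotropic}. Then $g$ is convex. Moreover, there is a linear subspace $E$ such that $g$ is constant along $E$ and $P(y)$ is positive definite on $E^\perp$ for every $y$.
\end{lemma}

\begin{proof}
Lemma~\ref{mode}(ii) gives $uP\in L^2$. Let $Y$ be the negative part of the matrix $P$, that is, the metric projection of $-P$ onto the cone of positive semidefinite matrices. Projections onto closed convex sets are firmly nonexpansive, and $\frac12|Y|^2$ has gradient $-Y$ as a function of $P$. Thus $Y$ is locally Lipschitz and, almost everywhere,
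\[
\tr(\partial_kP\,\partial_kY)\leq-|\partial_kY|^2,\qquad\tr(Y\partial_kP)=-\tr(Y\partial_kY).
\]
Testing the second equation in \eqref{pP} with $\chi_R^2u^2Y$, we find
\begin{align*}
2\int\chi_R^2u^2\left(\delta|Y|^2+\tr Y^3\right)dy&=\int u^2\sum_k\tr\bigl(\partial_kP\,\partial_k(\chi_R^2Y)\bigr)\,dy\\
&\leq\int u^2|\nabla\chi_R|^2|Y|^2dy.
\end{align*}
Letting $R\to\infty$ gives $Y=0$, so $P\geq0$.

For a unit vector $e$, the function $P_{ee}=\langle Pe,e\rangle\geq0$ satisfies
\begin{equation}\label{super}
(L-2\delta)P_{ee}=-2|Pe|^2\leq0.
\end{equation}
By the strong maximum principle, it is either positive everywhere or identically zero. In the second case $Pe\equiv0$, so $p\cdot e$ is constant, and \eqref{pP} gives $p\cdot e\equiv0$. We take $E=\{e:\partial_eg\equiv0\}$.
\end{proof}

\begin{lemma}\label{growth}
Every smooth convex solution $g$ of \eqref{g} satisfies
\[
g\leq\tfrac\delta2|y|^2,\qquad|p|\leq C(1+|y|),\qquad|P|\leq C(1+|y|^2).
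\]
In particular, the associated function $u$ satisfies $u\leq Ce^{-\alpha|y|^2/2}$ and $u\in H^1(\R^n)$.
\end{lemma}

\begin{proof}
Since $\Delta g\geq0$, along every ray we have $g_r^2-2\beta rg_r+2g\leq0$. Thus $c(r)=2g/r^2$ satisfies $c\leq\beta^2$ and
\[
rc'=\frac{2g_r}r-2c\geq2\left(\beta-c-\sqrt{\beta^2-c}\right).
\]
The right-hand side is positive for $\delta<c\leq\beta^2$, because $(\beta-c)^2-(\beta^2-c)=c(c-\delta)$. If $c(r_0)>\delta$ for some $r_0$, then $c$ would grow at least logarithmically for $r>r_0$, contradicting $c\leq\beta^2$. This proves the first bound. The second follows from it by convexity, and the third from \eqref{g} and $P\geq0$.
\end{proof}

For a positive solution $u$ we write $\E Z=\|u\|_2^{-2}\int Zu^2dy$. By the two preceding lemmas, $|L\chi_R|\leq C\mathbf1_{\{|y|\geq R\}}$. Since $\E[\chi_RLZ]=\E[ZL\chi_R]$, it follows that
\begin{equation}\label{mean zero}
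\E[LZ]=0\quad\text{if $Z$ is smooth and $Z$, $LZ$ have polynomial growth.}
\end{equation}

\begin{lemma}\label{Legendre}
Let $u$ be a positive solution of \eqref{isotropic} with $P>0$ everywhere. Then $\nabla g$ is a diffeomorphism of $\R^n$. The Legendre transform $g^*$ and its derivatives of orders one and two have polynomial growth.
\end{lemma}

\begin{proof}
By \eqref{pP} and \eqref{mean zero}, $\E p=0$. If the convex function $g$ did not tend to $+\infty$ at infinity, there would be a unit vector $e$ with $\partial_eg\leq0$ everywhere. Then $\partial_eg\equiv0$, contradicting $P>0$. Hence $g\geq1$ outside some ball.

From \eqref{g} we have $y\cdot\nabla g\geq g/\beta$. Integration along rays gives, for large $|y|$,
\[
g(y)\geq c|y|^{1/\beta},\qquad|\nabla g(y)|\geq c|y|^{\alpha/\beta}.
\]
Thus $g$ is superlinear, $\nabla g$ is a diffeomorphism, and its inverse $\nabla g^*$ has polynomial growth. So does $g^*$.

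It remains to bound $P$ from below. Let $\phi=1+\frac\beta2|y|^2-g$. By Lemma~\ref{growth}, $1+\frac\alpha2|y|^2\leq\phi\leq C(1+|y|^2)$. Using \eqref{g} and $\beta^2-\delta=\alpha^2$, we compute
\[
L\phi=\beta n-|p-\beta y|^2-\beta^2|y|^2+2g\leq\beta n-\alpha^2|y|^2.
\]
Hence $L\phi\leq-c_0\phi$ outside a ball $B$, for some $c_0>0$. With $k=2\delta/c_0$, it follows that $(L-2\delta)\phi^{-k}\geq0$ outside $B$.

Choose $\varepsilon>0$ with $P\geq\varepsilon\phi^{-k}I$ on $\overline B$. For every unit vector $e$, the function $P_{ee}-\varepsilon\phi^{-k}$ has nonnegative lower limit at infinity. By \eqref{super}, it cannot have a negative minimum outside $\overline B$. Therefore $P\geq\varepsilon\phi^{-k}I$ in $\R^n$, and $D^2g^*=(P\circ\nabla g^*)^{-1}$ has polynomial growth.
\end{proof}

\begin{lemma}\label{rigidity}
Under the assumptions of Lemma~\ref{Legendre}, if $\alpha\geq\frac14$, then $u=\prod_iG_\alpha(y_i)$.
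\end{lemma}

\begin{proof}
\emph{Step 1. An identity for dilations.} Put $\Phi(q)=g^*(q)-|q|^2/(2\delta)$. Substituting $y=\nabla g^*(q)$ and $g=q\cdot y-g^*(q)$ in \eqref{g} gives
\begin{equation}\label{dual}
\tr\bigl(D^2g^*(q)\bigr)^{-1}=2\Phi(q)-2\alpha\,q\cdot\nabla\Phi(q).
\end{equation}
For $\kappa>0$ define
\[
a(\kappa)=\E\,\Phi(\kappa p),\qquad P_\kappa=\bigl(D^2g^*(\kappa p)\bigr)^{-1},
\]
so that $P_1=P$. By Lemmas~\ref{growth} and~\ref{Legendre}, $a\in\mathcal C^2(0,\infty)$. Equation \eqref{dual} yields
\begin{equation}\label{first}
\E\tr P_\kappa=2a(\kappa)-2\alpha\kappa a'(\kappa).
\end{equation}
On the other hand, \eqref{pP} gives
\[
L[g^*(\kappa p)]=\kappa^2\tr(PP_\kappa^{-1}P)-2\alpha\kappa\,p\cdot\nabla g^*(\kappa p).
\]
All terms have polynomial growth, so \eqref{mean zero} implies
\begin{equation}\label{second}
\E\tr(PP_\kappa^{-1}P)=\frac{2\alpha}\kappa a'(\kappa)+\frac{2\alpha}\delta\E|p|^2.
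\end{equation}
We add \eqref{first} and \eqref{second}, and subtract the same sum at $\kappa=1$. This gives
\begin{equation}\label{defect}
\begin{aligned}
\cR(\kappa)&:=\E\tr\left[(P_\kappa-P)P_\kappa^{-1}(P_\kappa-P)\right]\\
&=2\bigl(a(\kappa)-a(1)\bigr)-2\alpha\left(\kappa-\kappa^{-1}\right)a'(\kappa).
\end{aligned}
\end{equation}
Since $\cR\geq0=\cR(1)$, we have $0=\cR'(1)=2\delta a'(1)$.

\emph{Step 2. The defect is $o((\kappa-1)^2)$ as $\kappa\downarrow1$.} Put $s=\kappa^2-1$, $\varphi(s)=a(\kappa)-a(1)$ and $r(s)=\cR(\kappa)$. Then $\varphi\in\mathcal C^2$, $\varphi(0)=\varphi'(0)=0$, and \eqref{defect} reads
\[
r(s)=2\varphi(s)-4\alpha s\varphi'(s)\geq0.
\]
If $\alpha=\frac14$, Taylor's formula gives $r(s)=o(s^2)$.

If $\alpha>\frac14$, let $\gamma=1/(2\alpha)\in(1,2)$. For $s>0$,
\[
\bigl(s^{-\gamma}\varphi\bigr)'=-\frac{s^{-\gamma-1}r(s)}{4\alpha}\leq0.
\]
Since $\gamma<2$, we have $s^{-\gamma}\varphi(s)\to0$ as $s\downarrow0$. The bound $g^*\geq-g(0)$ gives $\varphi(s)\geq-C(1+s)$. Since $\gamma>1$, it follows that $\liminf_{s\to\infty}s^{-\gamma}\varphi(s)\geq0$. Thus $\varphi$ and $r$ vanish identically on $(0,\infty)$.

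\emph{Step 3. Conclusion.} Let $\dot P=\partial_\kappa P_\kappa|_{\kappa=1}$. Step 2 and Fatou's lemma give $\E\tr(\dot PP^{-1}\dot P)=0$, hence $\dot P\equiv0$. As $p$ maps onto $\R^n$, the matrix $D^2g^*$ is constant on rays. By continuity at the origin it is constant.

Thus $P$ is constant and positive definite, and \eqref{pP} gives $P=\delta I$. The first equation in \eqref{pP}, at $y=0$, reads $2\delta p(0)=-2\alpha p(0)$. So $p(0)=0$, and \eqref{g} gives $g=\frac\delta2(|y|^2-n)$. This is the claim.
\end{proof}

The next lemma is a version of Felder's existence result \cite{Felder}.

\begin{lemma}\label{shooting}
If $n=1$ and $0<\alpha<\frac14$, then \eqref{isotropic} has a positive solution that is not Gaussian.
\end{lemma}

\begin{proof}
Solve \eqref{g} with $g(0)=-c/2$ and $g'(0)=0$. The solution is even, $P(0)=c$, and
\begin{equation}\label{ODE}
P'=2(\beta y-p)P-2\alpha p,\qquad P''+2(p-\beta y)P'=2P(\delta-P).
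\end{equation}
For $c>\delta$ we have $P''(0)<0$. Let $(0,y_c)$ be the maximal interval on which $P>0$ and $P'<0$. The solution cannot blow up while $0<P\leq c$.

By the second equation in \eqref{ODE}, each of $P$ and $P-\delta$ solves a homogeneous linear equation of second order. So neither has a double zero. Hence, if $y_c<\infty$, exactly one of the following holds at $y_c$:
\[
\text{(a)}\quad P=0,\ P'<0;\qquad\qquad\text{(b)}\quad P>0,\ P'=0,\ P''>0.
\]
By continuous dependence, each alternative defines an open set of parameters $c\in(\delta,\infty)$. We show that both sets are nonempty.

\emph{Parameters close to $\delta$.} For $c=\delta$ we have $P\equiv\delta$. Linearizing \eqref{ODE} and differentiating in $y$, we see that $T=\partial_cP'|_{c=\delta}$ satisfies
\[
T''-2\alpha yT'+2(\delta-\alpha)T=0,\qquad T(0)=0,\quad T'(0)=-2\delta.
\]
Consequently,
\[
\left(e^{-\alpha y^2}(yT'-T)\right)'=-2(1-4\alpha)e^{-\alpha y^2}yT.
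\]
If $T\leq0$ on $(0,\infty)$, this gives $(T/y)'\geq\varepsilon y^{-2}e^{\alpha y^2}$ for $y\geq1$ and some $\varepsilon>0$, which is impossible. Thus $T(y_*)>0$ for some $y_*>0$. For $c$ slightly above $\delta$ we then have $P>0$ on $[0,y_*]$ and $P'(y_*)>0$. So (b) holds.

\emph{Large parameters.} The function $w(t)=c^{-1/2}p(c^{-1/2}t)$ satisfies
\[
w''+2ww'=\frac2c(\beta tw'-\alpha w),\qquad w(0)=0,\quad w'(0)=1.
\]
It converges to $\tanh t$ in $\mathcal C^1([0,1])$ as $c\to\infty$. Hence $P\geq c/3$ on $[0,c^{-1/2}]$ for large $c$. As long as $P$ stays positive and $0<y\leq1$, it follows that $p\geq\min\{cy,\sqrt c\}/3\geq\beta y$. Then $P'<0$ by \eqref{ODE}.

So either (a) holds, or $P>0$ on $[0,1]$. In the latter case $g(1)-g(0)\geq(\sqrt c-1)/3$. But \eqref{ODE} gives $(e^{2g-\beta y^2}P)'=-\alpha e^{-\beta y^2}(e^{2g})'$, and therefore
\[
0<e^{2g(1)-\beta}P(1)\leq ce^{2g(0)}-\alpha e^{-\beta}\left(e^{2g(1)}-e^{2g(0)}\right).
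\]
This means $e^{2(\sqrt c-1)/3}\leq1+ce^\beta/\alpha$, which fails for large $c$. Thus (a) holds for large $c$.

Since $(\delta,\infty)$ is connected, some $c$ has $y_c=\infty$. The corresponding $g$ is a convex solution of \eqref{g} on $\R$, and $g''$ is not constant. By Lemma~\ref{growth}, $u=G_\beta e^g$ belongs to $H^1(\R)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{threshold}}]
For (i), use the solution of Lemma~\ref{shooting} in a variable whose eigenvalue lies in $(-\frac3{16},0)$. Multiply it by $G_{\beta_i}(y_i)$ and $G_1(z_j)$ in the other variables.

For (ii), let $u$ be a positive solution. By Lemmas~\ref{moments} and~\ref{mode}, Gaussian factors split off in the variables $z_j$ and in all $y_i$ with $\lambda_i>0$ or $\lambda_i=-\frac14$. If any variables remain, the remaining factor is a positive solution of \eqref{isotropic} with $\alpha\geq\frac14$. By Lemma~\ref{convex}, after a rotation it is a product of factors $G_\beta$ along $E$ and of a positive solution on $E^\perp$ with $P>0$. By Lemma~\ref{rigidity}, the latter is a product of factors $G_\alpha$. Hence $u$ is a Gausson.
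\end{proof}

\section{Final remarks}\label{final}

\noindent\textbf{Renormalization group fixed points.}
Write a positive solution of \eqref{isotropic} as $e^{-\mathsf v}\prod_iG_\alpha(y_i)$. Put $\mathsf D=2/\delta$ and $y=\sqrt{\mathsf D}\,x$. Then
\[
\frac12\Delta_x\mathsf v-\frac12|\nabla_x\mathsf v|^2-\frac{\mathsf D-2}2\,x\cdot\nabla_x\mathsf v+\mathsf D\,\mathsf v=0.
\]
This is the fixed point equation of the local potential approximation for an $n$-component field in space dimension $\mathsf D$. The value $\lambda=-\frac3{16}$ corresponds to $\mathsf D=4$. Felder \cite{Felder} constructed nontrivial fixed points for $n=1$ and $2<\mathsf D<4$; see \cite{Lima} for the $O(n)$ model. The passage to the Legendre transform, used in \eqref{dual}, is known in that setting \cite{Morris}.

The absence of non-Gaussian fixed points for $\mathsf D\geq4$ is familiar there for one component and under rotational symmetry, where the equation is an ordinary differential equation; see, for example, \cite{HH,PV}. Theorem~\ref{threshold}(ii) proves it for every $n$, without symmetry, within the class $u\in H^1$. We know of no earlier proof in this generality.

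\medskip
\noindent\textbf{Distinct repulsive frequencies.}
It is natural to ask whether, for $V\equiv0$ and every $A\geq-\frac14I$, all positive solutions are Gaussons as soon as the spectrum of $A$ avoids $(-\frac3{16},0)$. We have not proved this when $(-\frac14,-\frac3{16}]$ contains distinct eigenvalues. In Lemma~\ref{entropy}, different frequencies are handled by choosing a curve of variances. In Lemma~\ref{rigidity}, the sign of the defect \eqref{defect} comes from a scalar dilation, and the resulting identity closes to an ordinary differential equation only when the frequencies coincide.

\end{document}
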